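\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The exact rate of rarefaction of real branched coverings\\ with many real critical points}
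\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the logarithmic asymptotics of the probability that a random degree $d$ real branched covering from a real algebraic curve to the projective line has at least $N$ real critical points. The formula holds in every genus $g$, as soon as $N/\sqrt d\to\infty$ and up to the maximal value $N=2d+2g-2$. For $N=\ell\sqrt d$ the probability is $\exp(-\Theta(\ell^3\sqrt d))$, where the known upper bound was $\exp(-c\ell^2)$. On the round sphere, maximal coverings have measure $\exp(-d^2/2+o(d^2))$.
\end{abstract}

\section*{Introduction}

Let $(X,c_X)$ be a smooth connected real projective curve of genus $g$ with non-empty real locus $\R X$. We fix an area form $\omega$ of mass one with $c_X^*\omega=-\omega$, and we write $V$ for the length of $\R X$ in the conformal metric defined by $\omega$.

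We study the holomorphic maps $u:X\to\C\PP^1$ of degree $d$ that commute with the real structures. In \cite{anc}, Ancona used $\omega$ to put a probability measure $\mu_d$ on the space $\mathcal M_d^\R(X)$ of these real branched coverings (see Section \ref{background}). Such a covering has
$$D=2d+2g-2$$
critical points, and it is called \emph{maximal} if all of them are real. The average number of real critical points is only of order $\sqrt d$, see \cite{anc2}. Set
$$p_d(N)=\mu_d\big\{u\in\mathcal M_d^\R(X),\ \#(\Crit(u)\cap\R X)\geq N\big\}.$$
\begin{center}
How small is $p_d(N)$ when $N$ is much larger than $\sqrt d$?
\end{center}
The main theorem of \cite{anc} states that $p_d(\ell\sqrt d)\leq c_1e^{-c_2\ell^2}$ for $\ell\geq B\log d$. For maximal coverings this gives $e^{-cd}$. We determine $\log p_d(N)$ up to a factor $1+o(1)$.

For a function $v$ on $X$, put $\ddc v=\frac1{2\pi}(\Delta v)\,\omega$ and $\nu_v=\omega+\ddc v$. Let $\K_s$ be the set of $\omega$-subharmonic functions $v\leq0$ with $\nu_v(\R X)\geq s$, and define
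$$\E(v)=\frac1{4\pi}\int_X|\nabla v|^2\omega-\int_Xv\,\omega,\qquad I(s)=\inf_{v\in\K_s}\E(v),\qquad s\in[0,1].$$
The function $I$ is finite, continuous, convex and positive on $(0,1]$, and $I(s)\sim\pi s^3/(6V^2)$ as $s\to0$ (Proposition \ref{rate}).

\begin{thm}\label{main}
Let $N(d)\leq 2d+2g-2$ be a sequence such that $N(d)/\sqrt d\to+\infty$. Then
$$\log p_d(N(d))=-(2+o(1))\,d^2\,I\Big(\frac{N(d)}{2d+2g-2}\Big).$$
\end{thm}

\begin{cor}\label{maincor}
\begin{enumerate}
\item There are $\ell_0,c_1,c_2>0$ such that, whenever $\ell_0\sqrt d\leq\ell\sqrt d\leq 2d+2g-2$,
$$e^{-c_1\ell^3\sqrt d}\leq p_d(\ell\sqrt d)\leq e^{-c_2\ell^3\sqrt d}.$$
\item If $\ell\to\infty$ and $\ell=o(\sqrt d)$, then $\displaystyle\log p_d(\ell\sqrt d)\sim-\frac{\pi}{24V^2}\,\ell^3\sqrt d$.
\item Maximal real branched coverings have measure $\exp\big(-(2I(1)+o(1))d^2\big)$, with $0<I(1)<\infty$.
\end{enumerate}
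\end{cor}

The sequence $\ell$ may tend to infinity arbitrarily slowly. When $\ell$ stays bounded, we only obtain the order of the exponent for $\ell\geq\ell_0$. We identify neither the constant in that regime nor the best $\ell_0$.

\paragraph{An example: the projective line.}
If $X=\C\PP^1$ and $\omega$ is the Fubini--Study form, then $u$ is the quotient of two independent Kostlan polynomials. In this case $I$ is explicit (Example \ref{sphere}), and Theorem \ref{main} reads
$$\log p_d(N)\sim-d^2\Big(\frac s2-\frac{1-s^2}4\log\frac{1+s}{1-s}\Big),\qquad s=\frac N{2d-2}.$$
In particular, all the critical points are real with probability $\exp(-d^2/2+o(d^2))$.

\paragraph{Earlier work.}
To our knowledge, the bound of \cite{anc} was the best published one in this range. Its proof adapts the method of Gayet and Welschinger \cite{gw} for the real zeros of one section. See \cite{anc3} for complex coverings and \cite{anc4} for maximal hypersurfaces.

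For the zeros of a single Gaussian section, large deviation principles at speed $d^2$ are due to Zeitouni and Zelditch \cite{zz,z}, and to Butez \cite{butez} for real polynomials. Up to normalization, $\E$ is their rate function written in terms of potentials. Constrained minimization of this energy also governs hole events \cite{gn,dgw,wx}. These works rely on the joint density of the zeros. Critical points solve an equation that is quadratic in the Gaussian variables, and we use no such formula for them.

\paragraph{About the proof.}
A covering is given by two sections $\alpha,\beta$, and its critical points are the zeros of their Wronskian $W$. As in \cite{gw,anc}, the Poincar\'e--Lelong formula is the starting point. We use it to show that many real zeros force $W$ to be very small along $\R X$.

To estimate the probability of this, we look at the jets of a large fixed order of $\alpha$ and $\beta$ at about $N$ real points. The determinant of their covariance is computed by H\"ormander's estimate, with a weight modelled on that of Berndtsson and Ortega Cerd\`a \cite{bo}. This is a one-dimensional, multi-scale relative of the volume asymptotics of \cite{bb}. The nonlinearity is handled by one integrable function on the space of jets, together with a version of Nevanlinna's lemma on the logarithmic derivative.

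For the lower bound we prescribe the same jets so as to create clusters of real critical points. Maximal coverings need a separate construction. It starts from one maximal covering of $X$. These are classical in genus zero (see \cite{eg}). In positive genus we obtain one by killing periods, in the manner of Gunning and Narasimhan \cite{gun}.

\paragraph{Organization of the paper.}
Section \ref{secpot} sets up the model and studies $I$. Section \ref{secjets} contains the Gaussian estimates. Section \ref{seclower} constructs coverings with many real critical points. Theorem \ref{main} is proved in Section \ref{secproof}.

\section{Random coverings and potentials}\label{secpot}

\subsection{Background}\label{background}

Each real line bundle $L\in\Pic^d_\R(X)$ carries a real Hermitian metric of curvature $d\,\omega$, unique up to a constant. This means that $\ddc\log\|\sigma\|=\delta_{\operatorname{div}\sigma}-d\,\omega$ for every non-zero holomorphic section $\sigma$. Let $\gamma$ be the Gaussian measure on $\R H^0(X,L)$ with density proportional to $e^{-\|\sigma\|_{L^2}^2}$, where $\|\sigma\|^2_{L^2}=\int\|\sigma\|^2\omega$. Let $\PP=\gamma\otimes\gamma$ be the law of a pair $(\alpha,\beta)$, and $\EE$ the expectation.

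We use the following description from \cite[Sections 1 and 2]{anc}. For large $d$, the sections $\alpha,\beta$ almost surely have no common zero. The measure $\mu_d$ is the law of $[\alpha:\beta]$ when $L$ is first drawn from the Haar probability measure of $\Pic^d_\R(X)$. The critical points of $[\alpha:\beta]$ are the zeros of
$$W=W(\alpha,\beta)=\alpha\otimes\nabla\beta-\beta\otimes\nabla\alpha\in\R H^0(X,L^2\otimes K_X).$$
We give $K_X$ a metric of curvature $(2g-2)\omega$ and set
$$w=\frac1D\log\big(d^{-3/2}\|W\|\big).$$
Then $\nu_w$ is the normalized counting measure of the critical points.

Recall that $v\not\equiv-\infty$ is $\omega$-subharmonic if it is locally the sum of a smooth and a subharmonic function and $\nu_v\geq0$. Let $G$ be the Green function, with $\ddc G(\cdot,y)=\delta_y-\omega$ and $\int G(\cdot,y)\omega=0$, and put $G\nu=\int G(\cdot,y)\dd\nu(y)$. Then $v=G\nu_v+\int v\,\omega$. On $\omega$-subharmonic functions, $v\mapsto\sup v$ is continuous for the $L^1$ topology, and the set $\{\sup v=0\}$ is compact \cite{gz}.

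Near each component of $\R X$ we fix a holomorphic coordinate $z\in\C/\mathbb Z$ in which $c_X$ is the conjugation. We complete these charts into a finite atlas.

The \emph{local model} at a point $x_0$ consists of the coordinate $\zeta=\sqrt d\,(z-z(x_0))$ and a holomorphic frame $e$ of $L$ with $C^{-1}\leq\|e\|\leq C$ on $|\zeta|\leq10$. To get $e$, take $\log\|e\|$ equal to $-d$ times a local potential of $\omega$ that vanishes to second order at $x_0$. The constant $C$ is independent of $d$ and $L$, and $e$ can be chosen real if $x_0$ is real. We write $\sigma=\sqrt d\,f_\sigma(\zeta)\,e$. The mean value inequality gives
\begin{equation}\label{mean}
\sup_{|\zeta|\leq9}|f_\sigma|^2\leq C\int_{|\zeta|\leq10}\|\sigma\|^2\omega .
\end{equation}
In particular $\|\sigma(x)\|^2\leq Cd\,\|\sigma\|_{L^2}^2$ and $\EE\|\alpha(x)\|^2\leq Cd$. The function $f_W=f_\alpha f_\beta'-f_\beta f_\alpha'$ has modulus comparable to $d^{-3/2}\|W\|$.

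Finally, if $\B=-\B$ is a Borel set of sections, then averaging the density of $\gamma$ at $\sigma\pm\eta$ gives
\begin{equation}\label{shift}
\gamma(\sigma+\B)\geq e^{-\|\sigma\|^2_{L^2}}\gamma(\B).
\end{equation}

\subsection{Extremal potentials}

A probability measure $\rho$ on $\R X$ is \emph{admissible} if it has a smooth density which, on each component, is either positive or identically zero. The normalized length measure is denoted by $\rho_*$.

Let $y$ be the distance to $\R X$. If $F$ is supported near $0$ and $F'$ is absolutely continuous on $[0,\infty)$, then Fermi coordinates give
\begin{equation}\label{fermi}
\ddc F(y)=\frac{VF'(0)}\pi\,\rho_*+\frac1{2\pi}\big(F''(y)+O(|F'(y)|)\big)\,\omega .
\end{equation}
The next lemma describes a partial balayage (compare \cite{gr}). We write $\mathcal D(v)=\frac1{4\pi}\int|\nabla v|^2\omega$.

\begin{lemma}\label{balayage}
Let $\rho$ be admissible and $s\in[0,1]$. There is a largest $\omega$-subharmonic function $\phi_s=\phi_s^\rho\leq0$ with $\nu_{\phi_s}\geq s\rho$. Put $\Lambda(s)=\Lambda^\rho(s)=\mathcal D(\phi_s)$.
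\begin{enumerate}
\item We have $\max\phi_s=0$ and $\nu_{\phi_s}=s\rho+\omega_s$, where $0\leq\omega_s\leq\omega$ and $\omega_s$ is carried by $\{\phi_s=0\}$.
\item For $v\leq0$ in $H^1(X)$ we have $\E(v)\geq-s\int v\dd\rho-\Lambda(s)$, with equality for $v=\phi_s$. Moreover
$$\Lambda(s)=-\int_0^s\Big(\int\phi_t\dd\rho\Big)\dd t.$$
\item We have $|\phi_s|\leq Cs^2$ and $|\nabla\phi_s|\leq Cs$. If $s'\leq s\leq s_0<1$, then $0\leq\phi_{s'}-\phi_s\leq C(s_0)\,s(s-s')$. As $s\to1$, $\phi_s\to\phi_1$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0$ take $\phi=0$, and for $s=1$ take $\phi=G\rho-\max G\rho$. Otherwise, minimize $-\int G\nu\dd\nu$ over the measures $\nu=s\rho+\omega_s$ of mass one with $0\leq\omega_s\leq\omega$. At a minimum there is a constant $c$ such that the continuous function $\phi=G\nu-c$ satisfies $\omega_s=\omega$ on $\{\phi>0\}$ and $\omega_s=0$ on $\{\phi<0\}$. Thus $\phi$ is subharmonic on $\{\phi>0\}$. This set is not all of $X$, so it is empty by the maximum principle. Hence $\phi$ satisfies (1).

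If $v\leq0$ and $\nu_v\geq s\rho$, then $v-\phi$ is subharmonic on $\{\phi<0\}$ and non-positive on the complement. So $v\leq\phi$, and $\phi=\phi_s$.

For (2), we have
$$\E(v)+s\int v\dd\rho\geq\E(v)+\int v\dd\nu_{\phi_s}=\mathcal D(v-\phi_s)-\mathcal D(\phi_s),$$
with equality for $v=\phi_s$. So $\Lambda$ is a maximum of affine functions of $s$, and $-\int\phi_s\dd\rho$ is a subgradient at $s$. This gives the integral formula.

For (3), suppose that $\rho\leq M\rho_*$ and fix $\kappa<1$. By \eqref{fermi}, the function $v=-\pi\kappa(b-y)_+^2$ with $b=Ms/(2\kappa V)$ satisfies $\nu_v\geq s\rho$ for small $s$. Therefore
\begin{equation}\label{barrier}
\min\phi_s\geq-\Big(\frac{\pi M^2}{4V^2}+o(1)\Big)s^2\qquad(s\to0).
\end{equation}
Together with $\phi_s\geq\phi_1$, this gives $|\phi_s|\leq Cs^2$.

Now rescale a disc of radius comparable to $s$ to unit size. The function $\phi_s/s^2$ is bounded there. Its Laplacian is a bounded function plus a measure on a line with bounded smooth density. So it is Lipschitz on a smaller disc, which gives $|\nabla\phi_s|\leq Cs$.

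By maximality, $s\mapsto\phi_s(x)$ is concave and non-increasing. Its slope on $[s',s]$ is thus bounded in modulus by its slope on $[s,s/s_0]$, which is $O(s)$. Finally $G\omega_s\to0$ uniformly as $s\to1$, and $\max\phi_s=0$, so $\phi_s\to\phi_1$.
\end{proof}

\subsection{The rate function}

\begin{lemma}\label{dual}
Let $s\in(0,1]$, and let $\rho$ range over admissible measures. Then $I(s)=\inf_\rho\E(\phi_s^\rho)$, and every $v\in\K_s$ satisfies
$$\sup_\rho\Big(-s\int v\dd\rho-\Lambda^\rho(s)\Big)\geq I(s).$$
\end{lemma}

\begin{proof}
Let $\tilde I=\inf_\rho\E(\phi^\rho_s)$, so that $\tilde I\geq I(s)$. Given $v\in\K_s$, choose a probability measure $\rho_0$ on $\R X$ with $s\rho_0\leq\nu_v$. Let $\rho_t$ be its convolution with the heat kernel on each circle $\R/\mathbb Z$. It is admissible for $t>0$.

The function $v_t=v+sG(\rho_t-\rho_0)$ is $\omega$-subharmonic, satisfies $\nu_{v_t}\geq s\rho_t$, and tends to $v$ in $L^1$ as $t\to0$. Hence $\sup v_t\leq o(1)$ and $v_t\leq\phi_s^{\rho_t}+o(1)$. Integrating against $s\rho_t$ and using Lemma \ref{balayage}(2), we get
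$$-s\int v\dd\rho_t-\Lambda^{\rho_t}(s)\geq\E(\phi_s^{\rho_t})+s^2\int G(\rho_t-\rho_0)\dd\rho_t-o(1).$$
On $\R X\times\R X$, the kernel $G$ is the sum of a continuous function and of $\log|2\sin\pi(x-x')|$ on each circle. The continuous part contributes $o(1)$ to the last integral. Each circle contributes
$$\sum_{n\neq0}\frac{k_n(1-k_n)}{2|n|}|\hat\rho_0(n)|^2\geq0,$$
where $k_n\in[0,1]$ are the Fourier coefficients of the heat kernel. So the supremum in the statement is at least $\tilde I$. It is at most $\E(v)$ by Lemma \ref{balayage}(2). Hence $\tilde I=I(s)$.
\end{proof}

\begin{lemma}\label{test}
Let $\eps\in(0,1)$. For small $s$ there is a probability measure $\tau_s$ on $X$ with the following properties. It satisfies $\tau_s(B(x,r))\leq Cr$ for all $x$ and $r$, with $C$ independent of $s$. For every $\omega$-subharmonic $v$ with $\nu_v(\R X)\geq s$,
$$\int v\dd\rho_*\leq\int v\dd\tau_s-\frac{\pi s^2}{4(1+\eps)V^2}.$$
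\end{lemma}

\begin{proof}
Take $b=s/(2V)$ and $h=F(y)=(1-y/b)_+^{1+\eps}$. Since $|F'|\leq bF''/\eps$, formula \eqref{fermi} gives, for small $s$,
$$\ddc h=\frac{(1+\eps)V}{\pi b}(\tau_s-\rho_*),$$
where $\tau_s$ is a probability measure of density at most $CbF''(y)$. As $b\int F''=1+\eps$, the bound on balls follows. Also $\int h\,\omega=\frac{2bV}{2+\eps}(1+O(b))\leq s/2$. Therefore
$$s\leq\int h\dd\nu_v\leq\frac s2+\frac{(1+\eps)V}{\pi b}\int v\dd(\tau_s-\rho_*).\qedhere$$
\end{proof}

\begin{prop}\label{rate}
The function $I$ is continuous, convex, non-decreasing, and positive on $(0,1]$. As $s\to0$,
$$\Lambda^{\rho_*}(s)\sim\frac{\pi s^3}{12V^2},\qquad I(s)\sim\E(\phi_s^{\rho_*})\sim\frac{\pi s^3}{6V^2}.$$
\end{prop}

\begin{proof}
By \eqref{barrier} and Lemma \ref{test}, $\int\phi_s^{\rho_*}\dd\rho_*\sim-\pi s^2/(4V^2)$. Lemma \ref{balayage}(2) then gives the asymptotics of $\Lambda^{\rho_*}(s)$ and $\E(\phi^{\rho_*}_s)$. The same two lemmas give $\E(v)\geq(1-o(1))\pi s^3/(6V^2)$ uniformly for $v\in\K_s$.

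Monotonicity is clear and implies positivity. Convexity follows from that of $\E$. It remains to check continuity at $1$. Let $v_n\in\K_{s_n}$ have bounded energy, with $s_n\to1$. A subsequence converges weakly in $H^1$. Its limit $v$ lies in $\K_1$ because $\R X$ is closed, and $\E(v)\leq\liminf\E(v_n)$.
\end{proof}

\begin{example}\label{sphere}
\textup{Let $X$ be the round sphere, with $\R X=\{|z|=1\}$ and $\omega=\frac12\ddc\log(1+|z|^2)$, and let $\rho=\rho_*$. Averaging $v\in\K_s$ over rotations does not increase $\E$ and gives $v\leq\phi_s$. So $I(s)=\E(\phi_s)$ by Lemma \ref{balayage}(2).}

\textup{Put $p=\frac{1+s}2$, $q=\frac{1-s}2$ and $H=-p\log p-q\log q$. Consider the function invariant under $z\mapsto1/\bar z$ that vanishes for $|z|^2\leq q/p$ and equals
$$q\log|z|+\tfrac12H-\tfrac12\log(1+|z|^2)\qquad\text{for } q/p\leq|z|^2\leq1.$$
It is non-positive and satisfies Lemma \ref{balayage}(1), so it is $\phi_s$. Its value on $\R X$ is $\frac12(H-\log2)$. Hence $I'(s)=-\frac s2\frac{\mathrm dH}{\mathrm ds}=\frac s4\log\frac pq$, and
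$$2I(s)=\frac s2-\frac{1-s^2}4\log\frac{1+s}{1-s},\qquad 2I(1)=\frac12 .$$}
\end{example}

\section{Gaussian measures and estimates of jets}\label{secjets}

In this section we fix an admissible measure $\rho$, a number $s_0<1$, an integer $k\geq1$ and a constant $A\geq1$. The parameter $s$ ranges over $(0,s_0]$, and we put
$$\lambda=s\sqrt d,\qquad\text{so that}\qquad sd\cdot\lambda^2=d^2s^3 .$$
All statements are made for $\lambda$ large enough. Constants may depend on the fixed data, but not on $d$, $s$, $L$ or the nets defined below. The symbol $o(\cdot)$ refers to $\lambda\to\infty$, with the same uniformity.

By Lemma \ref{balayage}(3), the function $d\phi_s$ varies by $O(\lambda)$ on the disc of any local model. We often combine this fact with \eqref{mean}.

\subsection{Nets and jet maps}

Cut $\R X$ into half-open arcs $J$ whose $z$-length lies between $d^{-1/2}$ and $2d^{-1/2}$. For $x\in J$ we use the real local model centred at the midpoint of $J$, so that $\zeta(x)\in[-1,1]$. The \emph{jet} of a real section $\sigma$ at $x$ is
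$$j_x\sigma=\big(f_\sigma^{(i)}(\zeta(x))/i!\big)_{0\leq i<k}\in\R^k.$$

\begin{defn}
An \emph{$s$-net} is a finite subset $Z$ of the support of $\rho$ whose points are at mutual distance at least $1/(Asd)$, and such that $|k\,\#(Z\cap J')-sd\,\rho(J')|\leq A$ for every arc $J'\subset\R X$.
\end{defn}

Integration by parts gives, for every function $F$ of bounded variation on $\R X$,
\begin{equation}\label{koksma}
\Big|k\sum_{x\in Z}F(x)-sd\int F\dd\rho\Big|\leq C\big(\sup|F|+\operatorname{Var}F\big).
\end{equation}
Let $\chi$ be a smooth radial cutoff function on $\C$, supported in the unit disc and equal to $1$ on the disc of radius $1/2$.

\begin{lemma}\label{weight}
Let $Z$ be an $s$-net, where here any $s\leq1$ is allowed. There is a function $U$ on $X$ such that
$$\ddc U=k\delta_Z-sd\,\rho+O(d/\lambda)\,\omega,\qquad U=k\log\min\big(1,sd\,\dist(\cdot,Z)\big)+O(\log\lambda).$$
\end{lemma}

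\begin{proof}
Put $r=\sqrt{\lambda/d}\leq d^{-1/4}$ and $\xi=1/(sd)=r\lambda^{-3/2}$. Define
$$U(z)=\int\chi\Big(\frac{z-x}r\Big)\log\frac{|z-x|}r\ \mathrm d(k\delta_Z-sd\,\rho)(x),$$
extended by zero away from $\R X$. The $\ddc$ of the kernel is $\delta_x$ plus a smooth term. As a function of $x$, this term has supremum and variation $O(r^{-2})$. So \eqref{koksma} gives the first formula.

Next replace $|z-x|$ by $\max(|z-x|,\xi)$ inside the logarithm. The new kernel has supremum and variation $O(\log\lambda)$, so it contributes $O(\log\lambda)$. The difference of the two kernels is $\log\min(1,|z-x|/\xi)$. Its integral against $sd\,\rho$ is $O(1)$. By the separation of $Z$, its sum over $Z$ is $\log\min(1,\dist(z,Z)/\xi)+O(1)$.
\end{proof}

\begin{prop}\label{interp}
Let $Z$ be an $s$-net.
\begin{enumerate}
\item If $j_x\sigma=0$ for all $x\in Z$, then $\|\sigma\|\leq\sqrt d\,e^{d\phi_s+C\lambda}\|\sigma\|_{L^2}$ on $X$.
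\item Given vectors $a_x\in\R^k$ for $x\in Z$, there is $\sigma\in\R H^0(X,L)$ with $j_x\sigma=a_x$ for all $x\in Z$ and
$$\|\sigma\|^2_{L^2}\leq\int_X\|\sigma\|^2e^{-2d\phi_s}\omega\leq e^{C\lambda^{3/2}}\sum_{x\in Z}|a_x|^2e^{-2d\phi_s(x)}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi=1/(sd)$, and take $c>0$ so small that the discs of radius $c\xi$ around the points of $Z$ are disjoint.

(1) Assume that $\|\sigma\|_{L^2}=1$ and put $\psi=\log(\|\sigma\|/\sqrt d)-U$. Since $\sigma$ vanishes to order $k$ on $Z$,
$$\ddc\psi\geq sd\,\rho-d(1+C_1/\lambda)\,\omega .$$
Outside the discs we have $\psi\leq C\log\lambda$, by \eqref{mean} and Lemma \ref{weight}. The maximum principle extends this bound to the discs, because $d\xi^2\leq1$. Put $s'=s/(1+C_1/\lambda)$. By the maximality of $\phi_{s'}$,
$$\frac{\psi-C\log\lambda}{d(1+C_1/\lambda)}\leq\phi_{s'}.$$
We conclude with $d\phi_{s'}\leq d\phi_s+C\lambda$ and $U\leq C\log\lambda$.

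(2) We use H\"ormander's estimate with singular weights \cite{dem}, in the following form. Let $\psi$ be quasi-subharmonic with $d\,\omega+\ddc\psi\geq\kappa\,\omega$, where $\kappa$ exceeds a constant depending only on $(X,\omega)$. Then every $L$-valued $(0,1)$-form $f$ of finite weighted norm equals $\bar\partial\eta$ for some $\eta$ with
$$\int\|\eta\|^2e^{-2\psi}\omega\leq\frac C\kappa\int\|f\|^2e^{-2\psi}\omega .$$

Take $s'=s(1+\lambda^{-1/2})$ and $\psi=d\frac s{s'}\phi_{s'}+U$. Then
$$d\,\omega+\ddc\psi\geq d\Big(1-\frac s{s'}-\frac C\lambda\Big)\omega\geq\frac d{3\sqrt\lambda}\,\omega,\qquad\psi=d\phi_s+U+O(\lambda^{3/2}).$$
Let $P_x$ be the polynomial in $\zeta$ of degree less than $k$ with jet $a_x$ at $x$. Using the frame of the local model at each $x$, put
$$\tilde\sigma=\sqrt d\sum_{x\in Z}\chi\Big(\frac{z-x}{c\xi}\Big)P_x\,e .$$
On the support of $\bar\partial\tilde\sigma$ we have $U=O(\log\lambda)$. The Dirichlet integral of the cutoff does not depend on the scale. Hence
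$$\int\|\bar\partial\tilde\sigma\|^2e^{-2\psi}\omega\leq d\,e^{C\lambda^{3/2}}\sum_{x\in Z}|a_x|^2e^{-2d\phi_s(x)}.$$
Solve $\bar\partial\eta=\bar\partial\tilde\sigma$ as above. Near $x\in Z$, the section $\eta$ is holomorphic and $e^{-2\psi}$ is comparable to $|z-x|^{-2k}$. So $\eta$ vanishes there to order $k$. Since $\psi\leq d\phi_s+C\lambda^{3/2}$, the section $\tilde\sigma-\eta$ satisfies the required bound. Its real part has the same jets and satisfies the same bound, because $\phi_s$ is $c_X$-invariant.
\end{proof}

\subsection{The covariance of the jets}

Let $S_Z$ be the covariance matrix of the Gaussian vector $(j_x\alpha)_{x\in Z}$.

\begin{prop}\label{det}
For every $s$-net $Z$, we have $\log\det S_Z=-2d^2\Lambda(s)+o(d^2s^3)$.
\end{prop}

\begin{proof}
Fix an integer $M$. Number the points of $Z$ consecutively along each component. Let $Z_i$ consist of the points whose number is congruent to one of $1,\dots,i$ modulo $M$, and put $s_i=is/M$. Then $Z_i$ is an $s_i$-net and $Z_i\setminus Z_{i-1}$ is an $s_1$-net, with a constant depending on $A$, $k$ and $M$.

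Let $S_i$ be the covariance of the jets on $Z_i\setminus Z_{i-1}$ conditioned on the jets on $Z_{i-1}$. Then $\det S_Z=\prod_i\det S_i$. The number ${}^t\!a\,S_i^{-1}a$ is twice the least value of $\|\sigma\|^2_{L^2}$ over the sections with zero jets on $Z_{i-1}$ and jets $a$ on $Z_i\setminus Z_{i-1}$. So Proposition \ref{interp}(2), applied to $Z_i$, gives
$$\log\det S_i\geq2dk\sum_{x\in Z_i\setminus Z_{i-1}}\phi_{s_i}(x)-C_M\,sd\,\lambda^{3/2}.$$
Proposition \ref{interp}(1), applied to $Z_{i-1}$, bounds the diagonal entries of $S_i$ through Cauchy's inequalities. For $i=1$ we use \eqref{mean} instead. By Hadamard's inequality,
$$\log\det S_i\leq2dk\sum_{x\in Z_i\setminus Z_{i-1}}\phi_{s_{i-1}}(x)+C_M\,sd\,\lambda .$$
We sum over $i$ and use \eqref{koksma}. Up to $o(d^2s^3)$, the number $\log\det S_Z$ lies between $2d^2$ times the lower and the upper Riemann sums, of step $s/M$, of the monotone function $t\mapsto\int\phi_t\dd\rho$ on $[0,s]$. These sums differ by $O(s^3/M)$, and the integral is $-\Lambda(s)$. Since $M$ is arbitrary, the result follows.
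\end{proof}

The lower bounds will come from the following tilted measure.

\begin{prop}\label{tilt}
Fix $\Theta>0$ and let $Z$ be an $s$-net. There is a centred Gaussian measure $\gamma'$ on $\R H^0(X,L)$ such that
$$\gamma\geq\exp\big(-d^2(\E(\phi_s)+\Theta s^3+o(s^3))\big)\,\gamma'$$
and
$$\int\|\eta(x)\|^2\dd\gamma'(\eta)\leq d\,e^{2d\phi_s(x)+C\lambda}\quad(x\in X),\qquad\int|j_x\eta|^2\dd\gamma'(\eta)\leq k\,e^{2d\phi_s(x)-2\Theta\lambda^2}\quad(x\in Z).$$
\end{prop}

\begin{proof}
Put $Q(\eta)=\sum_{x\in Z}e^{2\Theta\lambda^2-2d\phi_s(x)}|j_x\eta|^2$ and $\gamma'=e^{-Q}\gamma/\EE e^{-Q}$. Then $\gamma\geq(\EE e^{-Q})\gamma'$.

Let $T$ be the diagonal matrix with entries $e^{\Theta\lambda^2-d\phi_s(x)}$, each repeated $k$ times. Proposition \ref{interp}(2) gives $TS_ZT\geq\mathrm{Id}$, so
$$\EE e^{-Q}=\det(\mathrm{Id}+2TS_ZT)^{-1/2}\geq3^{-k\#Z/2}(\det T)^{-1}(\det S_Z)^{-1/2}.$$
By \eqref{koksma} and Proposition \ref{det}, the logarithm of the right-hand side is
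$$d^2\Big(s\int\phi_s\dd\rho+\Lambda(s)-\Theta s^3+o(s^3)\Big).$$
With Lemma \ref{balayage}(2), this is the first claim.

The second moment of a linear form under $\gamma'$ is at most the maximum of its squared modulus on the ellipsoid $\|\eta\|_{L^2}^2+Q(\eta)\leq1$. This gives the bound on the jets. For $\eta$ in the ellipsoid, Proposition \ref{interp}(2) provides $\sigma$ with the same jets on $Z$ and $\int\|\sigma\|^2e^{-2d\phi_s}\omega\leq1$. We bound $\sigma$ by \eqref{mean}, and $\eta-\sigma$ by Proposition \ref{interp}(1). This gives $\|\eta\|\leq\sqrt d\,e^{d\phi_s+C\lambda}$.
\end{proof}

\subsection{Wronskian and small values}

Put
$$m(x)=2+\int_{B(x,R/\sqrt d)}(\|\alpha\|^2+\|\beta\|^2)\,\omega .$$
Here $R$ is a constant so large that this ball contains the disc $|\zeta|\leq10$ of every local model with $|\zeta(x)|\leq1$. By \eqref{mean}, we have $d^{-3/2}\|W\|\leq Cm$ on $X$.

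\begin{lemma}\label{good}
Let $\tau$ be a probability measure with $\tau(B(x,r))\leq Cr$ for all $x$ and $r$. Outside an event of probability $\exp(-c\lambda\,d^2s^3)$, we have $\int\log m\dd\tau\leq4\log\lambda$.
\end{lemma}

\begin{proof}
We have $\int m\dd\tau=2+Q(\alpha)+Q(\beta)$, where $Q(\sigma)=\int\|\sigma(x)\|^2\tau(B(x,R/\sqrt d))\,\omega(x)$. This quadratic form has norm $O(d^{-1/2})$. Its trace is $O(1)$, since $\EE\|\alpha(x)\|^2\leq Cd$. Thus $\EE\exp(c\sqrt d\,Q)\leq e^{C\sqrt d}$ for small $c$. By Markov's inequality, $\int m\dd\tau\leq\lambda^4$ outside an event of probability $\exp(-c\lambda^4\sqrt d)$. We conclude by Jensen's inequality, as $\lambda^3\sqrt d=d^2s^3$.
\end{proof}

\begin{lemma}\label{logder}
Let $f$ be holomorphic on $|\zeta|<8$, with $|f|\leq1$ and $\max_{|\zeta|\leq2}|f|\geq e^{-T}$, where $T\geq2$. Then
$$\int_{-1}^1\log\max_{0\leq i\leq k}\big|f^{(i)}/f\big|\dd\zeta\leq C\log T.$$
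\end{lemma}

\begin{proof}
By Jensen's formula, $f$ has at most $CT$ zeros $\zeta_j$ in the disc $|\zeta|<5$. Write $f=Be^h$, where $B$ is the Blaschke product of this disc with these zeros. Then $\operatorname{Re}h\leq0$, and $\operatorname{Re}h\geq-T$ at some point of $|\zeta|\leq2$. By Harnack's inequality, the derivatives of $h$ of orders $1,\dots,k$ are $O(T)$ on $[-1,1]$. Hence $|f^{(i)}/f|\leq C\Sigma^i$ there, with $\Sigma=T+\sum_j|\zeta-\zeta_j|^{-1}$. Since $\int_{-1}^1\Sigma^{1/2}\leq CT$, the concavity of the logarithm gives the result.
\end{proof}

The next proposition is the main estimate for the upper bound.

\begin{prop}\label{small}
Fix $K>0$. Uniformly for $0\leq a\leq Ks^3$,
$$\PP\Big\{s\int w\dd\rho\leq-a\Big\}\leq\exp\big(-2d^2(a-\Lambda(s))+o(d^2s^3)\big).$$
\end{prop}

\begin{proof}
The statement does not involve $k$. We fix $k\geq4$ and let it grow at the end.

\emph{Step 1: an integrable function of the jets.}
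Identify $\mathbf a,\mathbf b\in\R^k$ with polynomials of degree less than $k$. Let $\mathbf q\in\R^{k-1}$ consist of the first $k-1$ coefficients of $\mathbf a\mathbf b'-\mathbf b\mathbf a'$, and put
$$\Psi(\mathbf a,\mathbf b)=|\mathbf q|^{-(k-2)}\Big(\frac{|\mathbf a_0|}{|\mathbf a|}\Big)^{k-1}(1+|\mathbf a|+|\mathbf b|)^{-5}.$$
For fixed $\mathbf a$ and $\mathbf b_0$, the map $(\mathbf b_1,\dots,\mathbf b_{k-1})\mapsto\mathbf q$ is affine and triangular, with Jacobian $(k-1)!\,\mathbf a_0^{k-1}$. So the integral of the first two factors over $\{|\mathbf a|,|\mathbf b|\leq r\}$ is at most
$$Cr\int_{|\mathbf a|\leq r}|\mathbf a|^{-(k-1)}\dd\mathbf a\int_{|\mathbf q|\leq Cr^2}|\mathbf q|^{-(k-2)}\dd\mathbf q\leq Cr^4 .$$
Hence $\Psi$ is integrable on $\R^{2k}$.

Write $\Psi_x=\Psi(j_x\alpha,j_x\beta)$. The jets of $\alpha$ and $\beta$ on an $s$-net $Z$ have joint density at most $1/\det S_Z$. By Proposition \ref{det},
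\begin{equation}\label{laplace}
\EE\prod_{x\in Z}\Psi_x\leq\frac{C^{\#Z}}{\det S_Z}\leq\exp\big(2d^2\Lambda(s)+o(d^2s^3)\big).
\end{equation}

\emph{Step 2: comparison with the Wronskian.}
Let $J$ be one of the arcs used to define the jets, with $\rho(J)>0$, and put $m_J=\inf_Jm$. On $|\zeta|\leq8$, the functions $|f_\alpha|^2$, $|f_\beta|^2$ and $|f_W|$ are at most $Cm_J$. Choose a constant $C_0$ such that
$$T(x)=\log\frac{C_0\,m(x)}{|f_W(x)|}\geq2\qquad(x\in J).$$
By Cauchy's inequalities, $|f_W(x)|\leq C\sqrt{m_J}\max_{|\zeta|\leq2}|f_\alpha|$ for $x\in J$. So Lemma \ref{logder} applies to $f_W/(Cm_J)$ and to $f_\alpha/\sqrt{Cm_J}$, with parameter $\inf_JT+C$.

For $(\mathbf a,\mathbf b)=(j_x\alpha,j_x\beta)$, the vector $\mathbf q$ consists of the first Taylor coefficients of $f_W$ at $x$. Hence the $\rho$-average over $J$ of the non-negative function
$$(k-2)\log\frac{|\mathbf q|}{|f_W|}+(k-1)\log\frac{|\mathbf a|}{|\mathbf a_0|}$$
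is at most $C\log\inf_JT\leq\inf_JT+C'$. Since $|\mathbf a|+|\mathbf b|\leq C\sqrt m$ and $m\geq2$, we obtain
\begin{equation}\label{compare}
\int_J\log\Psi_x\dd\rho\geq\int_J\big((k-3)T-C\log m\big)\dd\rho .
\end{equation}

\emph{Step 3: averaging over nets.}
On each component $\mathcal O$ of $\R X$, place $\lceil sd\,\rho(\mathcal O)/k\rceil$ points equally spaced with respect to $\rho$. Rotate them by a fraction $t\in[0,1)$ of one step. This gives $s$-nets $Z_t$, with a constant $A$ independent of $t$. Put
$$Y=\int_0^1\sum_{x\in Z_t}\log\Psi_x\dd t .$$
By Jensen's inequality and \eqref{laplace}, $\EE e^Y\leq\exp(2d^2\Lambda(s)+o(d^2s^3))$.

On each component, the average of the measures $\delta_{Z_t}$ is $\rho$ times a constant between $sd/k$ and $2sd/k$. Moreover $T\geq0$ and $T\geq-Dw-C$. So \eqref{compare} gives
$$Y\geq-\frac{k-3}k\,dD\,s\int w\dd\rho-Csd\int\log m\dd\rho .$$
Outside the exceptional event of Lemma \ref{good}, the inequality $s\int w\dd\rho\leq-a$ therefore implies
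$$Y\geq2d^2a\,(1-3/k)-o(d^2s^3).$$
The exceptional event is negligible because $a\leq Ks^3$. Markov's inequality now proves the proposition with an additional term $6Kd^2s^3/k$ in the exponent. As $k$ is arbitrary, we are done.
\end{proof}

\section{Coverings with many real critical points}\label{seclower}

\subsection{Clusters of real critical points}

We keep the conventions of Section \ref{secjets}.

\begin{prop}\label{lower}
Fix $\eps\in(0,1)$. For $\lambda$ large enough, $W$ has at least $(2-\eps)sd$ distinct real zeros with probability at least $\exp\big(-2d^2(\E(\phi_s)+\eps s^3)\big)$.
\end{prop}

\begin{proof}
Fix $k>4/\eps$ and an $s$-net $Z$. It has $n=sd/k+O(1)$ points. Put
$$\theta=\frac\eps{4k},\qquad\Theta=3k\theta<\eps,\qquad\delta=e^{-3\theta\lambda^2}.$$
Let $P$ be a real polynomial of degree $k-1$. By Proposition \ref{interp}(2), there is a real section $\sigma$ whose jet at each $x\in Z$ is that of
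$$\zeta\mapsto e^{d\phi_s(x)-\theta\lambda^2}\delta^{k-1}P\Big(\frac{\zeta-\zeta(x)}\delta\Big),$$
and such that $\int\|\sigma\|^2e^{-2d\phi_s}\omega\leq ne^{-\theta\lambda^2}$.

For a section $\eta$, put $F_x(\eta)=e^{-d\phi_s(x)}\max_{|\zeta|\leq2}|f_\eta|$ in the local model used at $x$. A point of $X$ lies in the discs of the models of $O(\lambda)$ points of $Z$. So \eqref{mean} gives $\sum_xF_x(\sigma)^2\leq n$.

Let $\B$ be the symmetric set of real sections $\eta$ such that
$$\sum_{x\in Z}\Big(F_x(\eta)^2+e^{2\Theta\lambda^2-2d\phi_s(x)}|j_x\eta|^2\Big)\leq ne^{\theta\lambda^2}.$$
For the measure $\gamma'$ of Proposition \ref{tilt}, the left-hand side has mean at most $ne^{C\lambda}$. Thus $\gamma'(\B)\geq1/2$. By \eqref{shift},
$$\gamma(\sigma+\B)\geq\exp\big(-d^2(\E(\phi_s)+\eps s^3)\big).$$

Let $\eta\in\B$. At all points of $Z$ but at most $2ne^{-\theta\lambda^2}$, we have
$$F_x(\sigma+\eta)\leq2e^{\theta\lambda^2},\qquad|j_x\eta|\leq e^{d\phi_s(x)+(\theta-\Theta)\lambda^2}.$$
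At these points Taylor's formula gives, uniformly for $t\in[0,3]$,
\begin{equation}\label{cluster}
f_{\sigma+\eta}(\zeta(x)+\delta t)=e^{d\phi_s(x)-\theta\lambda^2}\delta^{k-1}\big(P(t)+O(e^{-\theta\lambda^2})\big).
\end{equation}

We apply this to $\alpha$ with a polynomial $P$ having $k-1$ simple roots in $(0,1)$, and to $\beta$ with $P(t-2)$. Let $x$ be a point where \eqref{cluster} holds for both. For $t\in[0,1]$, the section $\alpha$ vanishes at least $k-1$ times and $\beta$ does not vanish. Rolle's theorem for $\alpha/\beta$ gives $k-2$ zeros of $W$. In the same way, $\beta/\alpha$ gives $k-2$ more for $t\in[2,3]$. The arcs attached to different points of $Z$ are disjoint, because $\delta=o(1/\lambda)$. So $W$ has at least $(2k-4)(1-o(1))n\geq(2-\eps)sd$ real zeros.
\end{proof}

\subsection{One maximal covering}

Call $g$ real points \emph{independent} if no non-zero holomorphic $1$-form vanishes at all of them. Every set of more than $2g-2$ real points contains $g$ independent ones. At an independent $g$-tuple, and for non-zero integers $m_i$, the Abel--Jacobi map $(x_i)\mapsto[\sum m_ix_i]$ is a local diffeomorphism from $(\R X)^g$ to the real Picard group.

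\begin{lemma}\label{exist}
There is a real branched covering $X\to\C\PP^1$ of some degree $d_0>2g-2$ whose critical points are all real and simple.
\end{lemma}

\begin{proof}
For $g=0$, take an isomorphism. Assume that $g\geq1$. We first build a real meromorphic $1$-form with simple real zeros, simple real poles and purely imaginary periods. We then turn it into a logarithmic derivative.

\emph{Step 1: a form with real zeros and poles.}
The subgroup of the real Picard group generated by real points is open, so it contains the identity component. For $x\in X$ and $p\in\R X$, the class of $x+c_X(x)-2p$ lies in that component, as we see by moving $x$ to $p$. So every invariant divisor is equivalent to one supported on $\R X$. In particular, there is a real meromorphic $1$-form $\Omega_0$ whose zeros and poles are all real.

\emph{Step 2: approximation.}
The bordered surface $X/c_X$ retracts onto a bouquet of $g$ smooth loops in its interior, whose complement is a collar of the boundary. Let $\Gamma\subset X$ be the preimage of the bouquet, and let $\Gamma_1,\dots,\Gamma_g$ be lifts of the loops. Put
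$$\Pi(\Omega)=\Big(\operatorname{Re}\int_{\Gamma_i}\Omega\Big)_{1\leq i\leq g}.$$
Suppose that $\Omega$ is real with simple real poles. Then $\operatorname{Re}\Omega$ is closed, $c_X$-invariant and exact around each pole. So $\Pi(\Omega)=0$ implies that all periods of $\Omega$ are imaginary.

Let $\mathcal C$ be the space of continuous functions $f:\Gamma\to\C$ with $f\circ c_X=\bar f$. Let $O\subset\R X$ be an open set meeting every component of $\R X$. We claim that the real meromorphic functions with only simple poles, all in $O$, are dense in $\mathcal C$.

We use the Runge--Mergelyan theorem on Riemann surfaces (Behnke--Stein and Bishop, see \cite{ffw}). It states that, if $\Gamma$ is compact with empty interior and a finite set $S\subset X\setminus\Gamma$ meets every component of $X\setminus\Gamma$, then the meromorphic functions with poles in $S$ are dense in $C^0(\Gamma)$. Here we can take $S\subset O$, and then symmetrize. The space $H^0(X,\mathcal O(E))$ varies continuously with an effective divisor $E$ of degree greater than $2g-2$. So we can move the polar divisor to a reduced one in $O$, which proves the claim.

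\emph{Step 3: killing the real periods.}
Choose disjoint open sets $O,O'\subset\R X$, each meeting every component, such that $O$ contains the zeros and poles of $\Omega_0$. By changing $f\in\mathcal C$ on a small subarc of $\Gamma_i$ and on its conjugate, we can give any real value to the $i$-th coordinate of $\Pi(e^f\Omega_0)$ without changing the others. So we can fix $f$ with $\Pi(e^f\Omega_0)=0$. Similarly, the linear map $h\in\mathcal C\mapsto\Pi(he^f\Omega_0)$ is onto $\R^g$. By Step 2, we can fix real meromorphic functions $h_1,\dots,h_g$, with simple poles in $O'$, whose images form a basis.

Now approximate $f$ by a real meromorphic function $h$ with simple poles in $O$. For large $n$, the function $1+h/n$ has exactly one zero near each pole and no other zero. These zeros are real by symmetry. Thus $(1+h/n)^n\Omega_0$ has its zeros and poles in $O$, and it approximates $e^f\Omega_0$ on $\Gamma$.

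We modify its divisor inside $O$. Split each multiple point into nearby simple real points, and insert $2g$ very close pairs made of a zero and a pole. Restore the linear equivalence class by adding $\sum_{i=1}^g(a_i-b_i)$, where the $b_i$ are independent points outside the support and $a_i$ is close to $b_i$. We obtain a real form $\Omega_1$, as close as we wish to $e^f\Omega_0$ on $\Gamma$. Its zeros and poles are simple and lie in $O$, and it has more than $2g-2$ poles.

The linear system $\Pi\big((1+\sum t_ih_i)\Omega_1\big)=0$ then has a real solution $t$, as small as we wish. As above, the zeros and poles of $1+\sum t_ih_i$ are simple and lie in $O'$. So $\Omega=(1+\sum t_ih_i)\Omega_1$ has simple real zeros, simple real poles and imaginary periods.

\emph{Step 4: integration.}
Let $p_1,\dots,p_r$ be the poles of $\Omega$ and $m_j$ the residues. Then $\Omega=2\partial\sum m_jG(\cdot,p_j)$. The property that its $2g-2+r$ zeros are real and simple is open in the real parameters $(p_j,m_j)$, with $\sum m_j=0$. So we may assume that the $m_j$ are rational, and then integers after scaling.

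Torsion classes are dense in the compact abelian Lie group $\Pic^0_\R(X)$. By moving $g$ independent poles and scaling again, we may assume that $\sum m_jp_j$ is principal and that $d_0=\frac12\sum|m_j|>2g-2$.

Finally, replace each $m_jp_j$ by a cluster of $|m_j|$ distinct real points close to $p_j$, with the same sign. Slide $g$ of the clusters slightly so that the divisor remains principal. It is then the divisor of a real function $u$ of degree $d_0$. Away from the $p_j$, the form $\mathrm du/u$ is close to $\Omega$, so it has a real zero near each zero of $\Omega$. Rolle's theorem, applied to $u$ or $1/u$, gives $|m_j|-1$ further real critical points in each cluster. We have found $2g-2+r+\sum(|m_j|-1)=2d_0+2g-2$ distinct real critical points, so there are no others and they are simple.
\end{proof}

\subsection{The measure of maximal coverings}

\begin{prop}\label{maximal}
For every admissible $\rho$, we have $\liminf_{d\to\infty}d^{-2}\log p_d(D)\geq-2\E(\phi_1^\rho)$.
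\end{prop}

\begin{proof}
Let $\alpha_0,\beta_0\in\R H^0(X,L_0)$ define the covering of Lemma \ref{exist}, and put $W_0=W(\alpha_0,\beta_0)$. Fix $\theta>0$.

\emph{Step 1: the line bundles.}
Take $k=s=1$. Choose a $1$-net $Z$ with exactly $d-d_0$ points, such that the points of $Z$ and the real zeros of $\alpha_0W_0$ are at mutual distance at least $c/d$. We also require that $g$ points of $Z$ tend to a fixed independent $g$-tuple. The constants $A$ and $c$ can be taken independent of $d$. Put $L=L_0\otimes\mathcal O(Z)$.

Moving these $g$ points by a small multiple of $1/d$ preserves these properties, with slightly different constants. Under this motion, $L$ sweeps out a set of Haar measure at least $c'd^{-g}$. So it is enough to bound the probability from below uniformly for such $L$.

\emph{Step 2: a pair with stable sign changes.}
Let $\sigma$ be a real section of $\mathcal O(Z)$ with divisor $Z$, and let $U$ be given by Lemma \ref{weight}. Then $\ddc(\log\|\sigma\|-d\phi_1-U)=O(\sqrt d)\,\omega$. After scaling $\sigma$, we therefore have
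$$\log\|\sigma\|=d\phi_1+\log\min\big(1,d\,\dist(\cdot,Z)\big)+O(\sqrt d).$$
Since $d_0>2g-2$, for each $x\in\R X$ there is a real meromorphic section $t_x$ of $L_0$ whose only pole is a simple pole at $x$. By compactness, we can arrange that $\|t_x\|\dist(\cdot,x)$ is uniformly bounded and tends to $1$ at $x$. For signs $\epsilon_x$ to be chosen, put
$$\tilde\sigma=\sigma\sum_{x\in Z}\epsilon_xt_x,\qquad\alpha_1=\alpha_0\sigma,\qquad\beta_1=\beta_0\sigma+e^{-\theta d}\tilde\sigma .$$
These real holomorphic sections of $L$, and their covariant derivatives, are bounded by $e^{d\phi_1+O(\sqrt d)}$. Their Wronskian is
$$W_1=W(\alpha_1,\beta_1)=\sigma^2W_0+e^{-\theta d}\,W(\alpha_0\sigma,\tilde\sigma).$$

Consider the disjoint real arcs of radius $c/(3d)$ centred at the points of $Z$ and at the zeros of $W_0$. We read signs in a real trivialization over each arc. At the endpoints, the term $\sigma^2W_0$ has norm $e^{2d\phi_1+O(\sqrt d)}$, so it dominates the other term. It changes sign across each zero of $W_0$, and it has the same sign at both ends of the arc around $x\in Z$.

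At $x\in Z$ itself, $W_1=-e^{-\theta d}\alpha_0\,\tilde\sigma\,\nabla\sigma$, which has norm $e^{2d\phi_1(x)-\theta d+O(\sqrt d)}$. We choose $\epsilon_x$ so that its sign is opposite to the sign at the two endpoints. In total we have
$$2(d-d_0)+2d_0+2g-2=D$$
sign changes, detected at points where $\|W_1\|\geq e^{2d\phi_1-\theta d-O(\sqrt d)}$.

Let $\B$ be the set of real sections $\eta$ with $\|\eta\|\leq e^{d\phi_1-3\theta d}$ on $X$. If $\alpha\in e^{-\theta d}\alpha_1+\B$ and $\beta\in e^{-\theta d}\beta_1+\B$, then Cauchy's inequalities give
$$\|e^{2\theta d}W(\alpha,\beta)-W_1\|\leq e^{2d\phi_1-2\theta d+O(\sqrt d)}.$$
So all the sign changes persist, and $W(\alpha,\beta)$ has $D$ distinct real zeros.

\emph{Step 3: the measure.}
By Lemma \ref{balayage}, we can fix $s<1$ with $|\phi_s-\phi_1|\leq\theta$ and $\E(\phi_s)\leq\E(\phi_1)+\theta$. Apply Proposition \ref{tilt} with $\Theta=\theta$. The $\gamma'$-mean of $\int\|\eta\|^2e^{-2d\phi_s}\omega$ is at most $e^{O(\sqrt d)}$. By Markov's inequality and \eqref{mean}, $\gamma'(e^{5\theta d}\B)\geq1/2$ for large $d$. Hence
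$$\gamma(e^{5\theta d}\B)\geq e^{-d^2(\E(\phi_1)+3\theta)}.$$
For $t\geq1$ we have $\gamma(t\B)\leq t^{d+1-g}\gamma(\B)$. Therefore $\gamma(\B)\geq e^{-d^2(\E(\phi_1)+9\theta)}$ for large $d$. The sections $e^{-\theta d}\alpha_1$ and $e^{-\theta d}\beta_1$ have $L^2$-norm at most $1$. We conclude by \eqref{shift}, since $\theta$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=N(d)/D$, so that $t\sqrt d\to\infty$. By passing to subsequences, we may assume that $t\to t_*\in[0,1]$. Fix a small $\eps>0$. The estimates of Section \ref{secjets} and Proposition \ref{lower} are uniform in $L$, so they can be integrated over $\Pic^d_\R(X)$.

\emph{Upper bound when $t_*=0$.}
Take $\rho=\rho_*$ and $s=t$. If there are at least $N(d)$ real critical points, then $\nu_w(\R X)\geq s$. Let $\tau_s$ be given by Lemma \ref{test}, and recall that $Dw\leq\log(Cm)$. By Lemma \ref{good}, outside an event of probability $\exp(-c\lambda d^2s^3)$ we have
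$$\int w\dd\tau_s\leq\frac{C\log\lambda}d=o(s^2).$$
Lemma \ref{test} then gives $s\int w\dd\rho_*\leq-(1-\eps)\pi s^3/(4V^2)$ for large $d$. By Propositions \ref{small} and \ref{rate},
$$\log p_d(N(d))\leq-2d^2\,\frac{\pi s^3}{V^2}\Big(\frac{1-\eps}4-\frac1{12}+o(1)\Big).$$
As $\eps$ is arbitrary, this is the required bound $-(2+o(1))d^2I(t)$.

\emph{Upper bound when $t_*>0$.}
Fix $0<s<t_*$ and take $\eps<I(s)/2$. The set $\{v\in\K_s,\ \sup v=0\}$ is compact in $L^1$, because $\R X$ is closed. For admissible $\rho$, the map
$$v\mapsto\int v\dd\rho=\int G\rho\dd\nu_v+\int v\,\omega$$
is continuous on this set. By Lemma \ref{dual}, there are finitely many admissible measures $\rho_j$ such that each $v$ in this set satisfies, for some $j$,
$$-s\int v\dd\rho_j>\Lambda^{\rho_j}(s)+I(s)-\eps .$$
Outside an event of probability $e^{-cd^4}$, the $L^2$-norms of $\alpha$ and $\beta$ are at most $d^2$, and so $\sup w\leq C(\log d)/d$. If moreover there are at least $N(d)$ real critical points, we apply the above to $v=w-\sup w$. For large $d$ and some $j$, we get
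$$s\int w\dd\rho_j\leq-\big(\Lambda^{\rho_j}(s)+I(s)-2\eps\big).$$
Proposition \ref{small} and a union bound give $\limsup d^{-2}\log p_d(N(d))\leq-2I(s)+4\eps$. We let $\eps\to0$ and then $s\to t_*$, using the continuity of $I$.

\emph{Lower bound.}
If $t_*=0$, apply Proposition \ref{lower} with $\rho=\rho_*$ and $s=(1+\eps)t$. For large $d$ we have $(2-\eps)sd\geq N(d)$, and Proposition \ref{rate} gives
$$\log p_d(N(d))\geq-(2+O(\eps))\,d^2I(t).$$
If $0<t_*<1$, apply Proposition \ref{lower} with $s=(1+\eps)t_*<1$ and with a measure $\rho$ such that $\E(\phi_s^\rho)\leq I(s)+\eps$. Such a measure exists by Lemma \ref{dual}. In both cases we then let $\eps\to0$.

If $t_*=1$, we use $p_d(N(d))\geq p_d(D)$. Proposition \ref{maximal} and Lemma \ref{dual} give $\liminf d^{-2}\log p_d(D)\geq-2I(1)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Statements (2) and (3) follow from Theorem \ref{main} and Proposition \ref{rate}. That proposition also shows that $I(s)/s^3$ lies between two positive constants on $(0,1]$. So if (1) failed for all choices of $\ell_0,c_1,c_2$, we would get a sequence with $\ell\to\infty$ contradicting Theorem \ref{main}.
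\end{proof}

\end{document}
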